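\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\AL}{\mathcal{A}_{\mathcal{L}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lP}{\underline{P}}
\newcommand{\lQ}{\underline{Q}}
\newcommand{\lpi}{\underline{\pi}}
\newcommand{\ls}{\underline{\sigma}}
\newcommand{\lj}{\underline{P}^{\mathbf{j}}}
\newcommand{\uj}{\overline{P}^{\mathbf{j}}}
\newcommand{\fd}{\mathbf{fd}}
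\newcommand{\fsc}{\mathbf{fsc}}

\begin{document}

\begin{frontmatter}

\title{Envelopes of conditional previsions extending imprecise strategies and conditional priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prior and a strategy usually have many extensions to a full conditional probability. Petturiti and Vantaggi computed their envelopes on conditional events, for one prior and one strategy. We give a formula for the envelopes on conditional bounded random variables that holds on arbitrary spaces, for any set of conditional (possibly improper) priors and any set-valued strategy. It determines all coherent posteriors and also covers fully disintegrable and fully strongly conglomerable extensions. We then compute the envelopes for strategies with infinitely many stages.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper computes the lower and upper envelopes of the conditional previsions compatible with imprecise prior information and an imprecise strategy, given an arbitrary non-empty event. Dubins \cite{dubins} proved that a {\it strategy} $\sigma$ on a partition and a finitely additive {\it prior} $\pi$ always have a common extension to a full conditional probability. The envelopes of these extensions tell which Bayesian inferences are forced by coherence alone. Petturiti and Vantaggi \cite[Theorem~3]{pv} found them on conditional events. When the conditioning event has positive lower probability, their formula still contains two optimization problems over the joint probabilities. They also studied the {\it fully disintegrable} and the {\it fully strongly conglomerable} extensions.

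Later work relaxed the assumptions in particular cases. Coletti, Petturiti and Vantaggi \cite{cpv} allow the prior to be a conditional belief function, for a precise strategy on a finite space. In \cite{pv-multi} a single full conditional probability is transported by a multivalued mapping, which corresponds to a vacuous strategy. The marginal extension theorems \cite{walley,mdc,mzdc} and the imprecise probability trees of de Cooman and Hermans \cite{dch} allow general imprecise models on infinite partitions. However, they impose conglomerability, so they do not describe the class of all extensions, and they have finitely many stages. The infinite horizon is treated in \cite{tjoens} for finite state spaces, with conditioning on the nodes of the tree.

Theorem~\ref{th:main} below removes the restrictions of \cite{pv,cpv} together. The spaces are arbitrary, the prior is any set of full conditional probabilities, the strategy is set-valued, and events are replaced by bounded random variables. The theorem also describes the whole set of posteriors. In the original setting of \cite{pv} it eliminates the auxiliary optimization problems, and it yields a necessary and sufficient condition for total monotonicity of the envelope.

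The same theorem gives the envelopes of the two subclasses above, with no measurability assumption on the strategy. The results differ from Theorems~6(ii) and~9 of \cite{pv}, and we give counterexamples to both statements. All references to numbered statements of \cite{pv} concern the arXiv version. The journal version \cite{pv-journal} presents the subclasses differently, and we have not checked whether the two statements were amended there.

Finally, Theorem~\ref{th:tree} treats imprecise strategies with infinitely many stages and arbitrary branching. The envelope given an event $K$ is determined by the first nodes at which $K$ has positive lower probability. Theorem~3 of \cite{pv} is a two-stage case of this result.

The proofs use the duality between conditional previsions and cones of gambles, which is due to Williams \cite{williams} (see also \cite{pelessoni,debock}), and Walley's generalized Bayes rule \cite{walley}. Our contribution is the evaluation of the natural extension, which this duality defines only implicitly.

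Section~\ref{sec:prel} fixes the notation and Section~\ref{sec:main} presents the main theorem. Sections~\ref{sec:fd} and~\ref{sec:fsc} deal with the two subclasses, and Section~\ref{sec:tree} with multistage strategies. The proofs are in \ref{app:A}, \ref{app:B} and \ref{app:C}.

\section{Preliminaries}
\label{sec:prel}

Events are the members of a field $\A$ of subsets of a set $\Omega$, and $\A^0=\A\setminus\{\emptyset\}$. The atomic Boolean algebras of \cite{pv} are of this form. Let $\Sm(\A)$ be the space of $\A$-simple functions and $\BB(\A)$ its uniform closure, the space of {\it $\A$-continuous} functions. If $\A$ is a $\sigma$-field, these are the bounded measurable functions. Probabilities are finitely additive and are identified with their integrals on $\BB(\A)$. In the argument of a functional we write $F$ for the indicator $\one_F$. We set $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$.

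\begin{definition}
A {\bf full conditional probability} (f.c.p.) on $\A$ is a family of probabilities $Q(\cdot|K)$, $K\in\A^0$, such that $Q(K|K)=1$ and
\begin{equation}
Q(\one_KX|H)=Q(K|H)\,Q(X|K)\qquad\text{for }K\subseteq H,\ X\in\BB(\A).
\label{eq:prod}
\end{equation}
A {\bf conditional lower prevision} on $\A$ is the pointwise infimum of a non-empty set of f.c.p.'s.
\end{definition}

The f.c.p.'s form a compact set under pointwise convergence. Upper envelopes are given by $\overline{P}(X|K)=-\lP(-X|K)$, so we only discuss lower ones.

A conditional lower prevision {\it on an event} $A\in\A^0$ is one, say $\kappa$, on the trace of $\A$ on $A$. We put $\kappa(X|K)=\kappa(X|K\cap A)$ for all $K\in\A$, with the value $+\infty$ if $K\cap A=\emptyset$. An f.c.p.\ $Q$ on $\A$ {\it dominates} $\kappa$ if $Q(X|K)\ge\kappa(X|K)$ for all $X$ and all non-empty $K\subseteq A$.

A {\it lower prevision} is a superadditive, positively homogeneous real functional $\mu$ on $\BB(\A)$ with $\mu(X)\ge\inf X$. By the Hahn--Banach theorem it is the minimum of its {\it core}, the set of probabilities $p\ge\mu$. The supremum of an upward directed family of lower previsions is a lower prevision. If $\mu$ is {\it concentrated on} $A$, that is $\mu(A)=1$, put
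\begin{equation}
\widehat\mu(X|K)=
\begin{cases}
\displaystyle\min_{p\ge\mu}\frac{p(\one_KX)}{p(K)} & \text{if }\mu(K)>0,\\[2ex]
\displaystyle\inf_{K\cap A}X & \text{otherwise.}
\end{cases}
\label{eq:hat}
\end{equation}
Below, $A$ is always the event that indexes $\mu$, or else $\Omega$. The first case is the {\it generalized Bayes rule} \cite{walley}: its value is the unique zero of the strictly decreasing function $t\mapsto\mu(\one_K(X-t))$. It follows from (\ref{eq:hat}) that
\begin{equation}
\mu'\ge\mu,\ \ \mu'\text{ concentrated on }A'\subseteq A\quad\Longrightarrow\quad\widehat{\mu'}\ge\widehat\mu.
\label{eq:hatmon}
\end{equation}
The following fact is well known; a proof is included in \ref{app:A}.

\begin{proposition}
\label{prop:hat}
The function $\widehat\mu$ is a conditional lower prevision on $A$, and an f.c.p.\ $Q$ dominates it if and only if $Q(\cdot|A)\ge\mu$.
\end{proposition}

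A set function $\varphi$ is {\it $n$-monotone} if, for all events $F_1,\dots,F_n$,
$$
\varphi\Big(\bigcup_{s=1}^nF_s\Big)\ge\sum_{\emptyset\ne N\subseteq\{1,\dots,n\}}(-1)^{|N|-1}\varphi\Big(\bigcap_{s\in N}F_s\Big),
$$
and it is {\it totally monotone} if this holds for every $n\ge2$.

\section{Coherent extensions of a strategy and a conditional prior}
\label{sec:main}

Let $\cL=\{H_i\}_{i\in I}$ be a partition of $\Omega$ into {\it cells}. Let $\AL\subseteq\A$ be a field of unions of cells that contains every cell. The letter $\F$ ranges over the finite partitions of $\Omega$ contained in $\AL^0$, directed by refinement.

A {\it prior} is any conditional lower prevision $\lpi$ on $\AL$. An ordinary prior probability $\pi$ corresponds to $\lpi=\widehat\pi$, and a set of ordinary priors with lower envelope $\mu$ corresponds to $\lpi=\widehat\mu$. Improper priors and conditional belief functions give further examples.

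A strategy prescribes the conditional law on each cell, while conglomerability conditions constrain the conditional law on unions of cells. The next definition includes both kinds of information.

\begin{definition}
A {\bf generalized strategy} is a family $\kappa=\{\kappa_A\}_{A\in\AL^0}$, where $\kappa_A$ is a conditional lower prevision on $A$, such that
\begin{description}
\item[{\bf (H)}] $\kappa_{A'}(X|K)\ge\kappa_A(X|K)$ for all $X$ and $K$, whenever $A'\subseteq A$.
\end{description}
\end{definition}

Let $\Q(\lpi,\kappa)$ be the set of f.c.p.'s on $\A$ that dominate $\lpi$ on $\AL$ and dominate every $\kappa_A$. For $X\in\BB(\A)$, $B\in\AL^0$ and $K\in\A$ define
\begin{align}
J_B(X)&=\sup_{\F}\,\lpi(\Phi_\F X|B),\qquad\text{where }\ \Phi_\F X=\sum_{A\in\F}\kappa_A(X|A)\one_A,\label{eq:J}\\
M(X|K)&=\sup_{\F}\,\min_{A\in\F}\kappa_A(X|K).\label{eq:M}
\end{align}
By {\bf (H)}, the quantities under the suprema increase with $\F$. Hence $J_B$ is a lower prevision concentrated on $B$. Note that $M$ does not depend on the prior and that $M(X|\emptyset)=+\infty$.

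\begin{theorem}
\label{th:main}
The set $\Q=\Q(\lpi,\kappa)$ is non-empty and compact. Its lower envelope $\lQ=\min\Q$ has the following properties, for all $X\in\BB(\A)$ and $K\in\A^0$.
\begin{itemize}
\item[\it (i)] If $B\in\AL^0$, then $\lQ(X|B)=J_B(X)$.
\item[\it (ii)] In general,
\begin{equation}
\lQ(X|K)=\max\bigg\{M(X|K),\ \sup_{\substack{B\in\AL^0\\ J_B(K)>0}}\min\Big\{\widehat{J}_B(X|K),\,M(X|K\setminus B)\Big\}\bigg\}.
\label{eq:main}
\end{equation}
\item[\it (iii)] If $\lpi=\widehat\mu$ for a lower prevision $\mu$ on $\BB(\AL)$, then
$$
\lQ(X|K)=
\begin{cases}
\widehat{J}_\Omega(X|K)&\text{if }J_\Omega(K)>0,\\
M(X|K)&\text{otherwise.}
\end{cases}
$$
\item[\it (iv)] The set of posteriors $\{Q(\cdot|K):Q\in\Q\}$ is the core of $\lQ(\cdot|K)$.
\item[\it (v)] If $\lpi$ is the lower envelope of a compact set $\Pi$ of f.c.p.'s on $\AL$, then $\lQ(X|K)$ is attained by some $Q\in\Q$ whose restriction to $\AL$ lies in $\Pi$.
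\end{itemize}
\end{theorem}

In (\ref{eq:main}), Bayes' rule is applied on a region $B$ given which $K$ has positive lower probability, and the rest of $K$ is evaluated without the prior. By {\it (v)}, the formula also gives the envelope of the extensions of any closed class of priors, with no convexity assumption.

We first apply the theorem to the class of all extensions. An {\it imprecise strategy} is a family $\ls=\{\ls_i\}_{i\in I}$, where $\ls_i$ is a conditional lower prevision on $H_i$. A strategy in the sense of Dubins, here called {\it precise}, is a family of probabilities $\sigma(\cdot|H_i)$ on $\A$ with $\sigma(H_i|H_i)=1$. It corresponds to $\ls_i=\widehat{\sigma(\cdot|H_i)}$.

Let $\cP$ be the set of f.c.p.'s on $\A$ dominating $\lpi$ and every $\ls_i$, and let $\lP=\min\cP$. For given $X$ and $K$ we write
$$
k_i=\ls_i(K|H_i),\qquad a_i=\ls_i(X|K),\qquad b_i=\inf_{K\cap H_i}X,
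$$
so that $b_i\le a_i$. For a precise strategy, $a_i=\sigma(\one_KX|H_i)/k_i$ if $k_i>0$, and $a_i=b_i$ otherwise. We put $\liminf_ib_i=\sup_N\inf_{i\notin N}b_i$, where $N$ ranges over the finite subsets of $I$.

\begin{corollary}
\label{cor:all}
Theorem~\ref{th:main} holds for $\cP$, with
\begin{equation}
M(X|K)=\min\Big\{\inf_i a_i,\ \liminf_i b_i\Big\}.
\label{eq:Mall}
\end{equation}
Here $J_B(X)$ is the supremum of $\lpi(f|B)$ over the $f\in\Sm(\AL)$ such that $f\le\ls_i(X|H_i)$ on every $H_i$, and $f\le X$ on all but finitely many $H_i$.
\end{corollary}

The next result concerns the setting of \cite{pv}. Write $\lj=J_\Omega$ and $\uj(X)=-\lj(-X)$. Let $\pi_c=\pi-\sum_i\pi(H_i)\delta_i$ be the diffuse part of $\pi$, where $\delta_i$ is the unit mass at the cell $H_i$, and let $\underline{\int}$ denote the lower Stieltjes integral.

\begin{corollary}
\label{cor:pv}
Let $\pi$ be an ordinary prior and $\sigma$ a precise strategy. Then
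\begin{equation}
\lj(X)=\sum_i\pi(H_i)\sigma(X|H_i)+\underline{\int}\Big(\inf_{H_i}X\Big)\,\pi_c(\mathrm{d}H_i).
\label{eq:joint}
\end{equation}
Moreover, the following statements hold for every $K\in\A^0$.
\begin{itemize}
\item[\it (i)] If $\lj(K)>0$, then $\lP(X|K)$ is the zero of $t\mapsto\lj(\one_K(X-t))$, and for $F\in\A$
$$
\lP(F|K)=\frac{\lj(F\cap K)}{\lj(F\cap K)+\uj(K\setminus F)}.
$$
\item[\it (ii)] If $\lj(K)=0$, then $\lP(X|K)=\min\{\inf_ia_i,\liminf_ib_i\}$.
\item[\it (iii)] The set function $F\mapsto\lP(F|K)$ is totally monotone if $\lj(K)>0$, or if there is at most one index $i$ for which $F\mapsto\ls_i(F|K)$ takes a value in $(0,1)$. In all other cases it is not $2$-monotone.
\end{itemize}
\end{corollary}

For $X=\one_F$, statement {\it (ii)} is Theorem~3(ii) of \cite{pv}. Statement {\it (i)} replaces Theorem~3(i) by the conditioning rule familiar from belief functions \cite{fh,jaffray}. When $2$-monotonicity fails, the Choquet integral is not superadditive, so it cannot recover $\lP(X|K)$ from the values on events.

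The following example uses a prior that is genuinely conditional.

\begin{example}
Let $I=\NN$, let $\AL$ contain all unions of cells, and let $\sigma$ be precise. Represent the flat improper prior by the set $\Pi$ of f.c.p.'s on $\AL$ that are uniform given each finite union of cells. This set is not empty, since it contains the cluster points of the uniform laws on the first $n$ cells. Suppose that the observation $K$ has likelihoods $k_i>0$ with $\sum_ik_i<\infty$.

If $B$ contains infinitely many cells, every prior in $\Pi$ gives each cell probability zero given $B$. As $k_i\to0$, we get $J_B(K)=0$. Otherwise $\widehat J_B(X|K)$ is the mean of the $a_i$ with $H_i\subseteq B$, weighted by the $k_i$. Hence every term of (\ref{eq:main}) is at most
$$
\min\bigg\{\frac{\sum_ik_ia_i}{\sum_ik_i},\ \liminf_ib_i\bigg\}.
$$
The terms with $B=H_1\cup\dots\cup H_n$ converge to this number, which is therefore $\lP(X|K)$. By Theorem~\ref{th:main}(iv), the coherent posteriors are exactly the mixtures of the formal Bayes posterior with the probabilities that are concentrated on $K$ and vanish on every cell.
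\end{example}

\section{Fully disintegrable extensions}
\label{sec:fd}

Given a prior $\lpi$ and an imprecise strategy $\ls$, put $\sigma_A(X)=\inf_{H_i\subseteq A}\ls_i(X|H_i)$ for $A\in\AL^0$.

\begin{definition}
\label{def:fd}
The set $\Q^\fd$ of {\bf fully disintegrable} extensions consists of the $Q\in\cP$ such that $Q(X|A)\ge\sigma_A(X)$ for all $X\in\BB(\A)$ and $A\in\AL^0$.
\end{definition}

Suppose that $\sigma$ is precise and that every $\sigma(F|\cdot)$ is $\AL$-continuous, as in Section~4 of \cite{pv}. Applying the inequality to $\pm\one_F$ on the members of fine partitions $\F$ shows that
$$
Q(F|B)=\int\sigma(F|H_i)\,Q(\mathrm{d}H_i|B)\qquad\text{for }F\in\A,\ B\in\AL^0.
$$
Conversely, this identity implies the inequality by linearity and continuity. So Definition~\ref{def:fd} extends Definition~2 of \cite{pv}.

Let $\I_K$ be the family of those $A\in\AL$ for which there is $\epsilon>0$ with $k_i\ge\epsilon$ for all but finitely many $H_i\subseteq A$.

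\begin{theorem}
\label{th:fd}
Theorem~\ref{th:main} holds for $\Q^\fd$, with
\begin{align*}
J_B(X)&=\sup\big\{\lpi(f|B):f\in\Sm(\AL),\ f\le\ls_i(X|H_i)\text{ on every }H_i\big\},\\
M(X|K)&=\min\Big\{\inf_ia_i,\ \sup_{A\in\I_K}\,\inf_{K\setminus A}X\Big\}.
\end{align*}
\end{theorem}

\begin{corollary}
\label{cor:fd}
Let $\pi$ be an ordinary prior and $\sigma$ a precise strategy with every $\sigma(F|\cdot)$ $\AL$-continuous. Put $P^{\mathbf d}(X)=\int\sigma(X|H_i)\pi(\mathrm{d}H_i)$. If $P^{\mathbf d}(K)>0$, then $\lQ^\fd(X|K)=P^{\mathbf d}(\one_KX)/P^{\mathbf d}(K)$. If $P^{\mathbf d}(K)=0$, then
$$
\lQ^\fd(X|K)=\min\Big\{\inf_ia_i,\ \lim_{\epsilon\downarrow0}\,\inf\{b_i:k_i<\epsilon\}\Big\}.
$$
In the latter case, if $I^*=\{i:K\cap H_i\not\subseteq F\}$ is not empty, then
$$
\lQ^\fd(F|K)=
\begin{cases}
\displaystyle\inf_{i\in I^*}\frac{\sigma(F\cap K|H_i)}{\sigma(K|H_i)}&\text{if }\displaystyle\inf_{i\in I^*}\sigma(K|H_i)>0,\\[2ex]
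0&\text{otherwise.}
\end{cases}
$$
\end{corollary}

Thus full disintegrability replaces the finiteness condition in Theorem~3(ii) of \cite{pv} by a uniform lower bound on the likelihood. The next example shows that both branches of Theorem~6(ii) of \cite{pv} can give a wrong value.

\begin{example}
Let $\Omega=\{1,2,3,4\}\times\{1,2,3\}$, with rows $H_i$ and columns $E_j$, and let $\pi(H_4)=1$. For $i=1,2,3,4$ let $(\sigma(E_1|H_i),\sigma(E_2|H_i))$ be
$$
(0.1,\,0.1),\qquad(0.2,\,0.4),\qquad(0.5,\,0.5),\qquad(0,\,0).
$$
Put $K=(E_1\cup E_2)\setminus H_4$ and $K'=K\cup(E_1\cap H_4)$. Corollary~\ref{cor:fd} gives $\lQ^\fd(E_1|K)=\lQ^\fd(E_1|K')=1/3$. Since $\cL$ is finite we have $\Q^\fd=\cP$, and Theorem~3 of \cite{pv} confirms these values.

For $K$, Theorem~6(ii) of \cite{pv} conditions on $A=H_4^c$. It evaluates the ratio only where $Q(E_1\cap K|A)$ is minimal and where $Q(E_2\cap K|A)$ is maximal, that is, at the first and third pairs above. It therefore returns $1/2$. For $K'$ it returns $0$, because the only member of $\AL$ containing $K'$ is $\Omega$.
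\end{example}

\section{Fully strongly conglomerable extensions}
\label{sec:fsc}

Let $\sigma$ be a precise strategy, with no measurability assumption, and put $\nu_A(F)=\inf_{H_i\subseteq A}\sigma(F|H_i)$ for $F\in\A$ and $A\in\AL^0$. By (\ref{eq:prod}) and complementation, an extension $Q\in\cP$ is {\it fully strongly conglomerable} in the sense of Definition~4 of \cite{pv} if and only if
$$
Q(F|A)\ge\nu_A(F)\qquad\text{for all }F\in\A,\ A\in\AL^0.
$$
This is the condition of Definition~\ref{def:fd}, restricted to events. Let $\Q^\fsc$ be the set of these extensions, and let
$$
e_A(X)=\min\{p(X):p\text{ is a probability with }p(F)\ge\nu_A(F)\text{ for all }F\in\A\}
$$
be the natural extension of $\nu_A$.

\begin{theorem}
\label{th:fsc}
For every prior $\lpi$, Theorem~\ref{th:main} holds for $\Q^\fsc$ with $\kappa_A=\widehat e_A$. In particular, for an ordinary prior $\pi$ we have $J_\Omega(X)=\sup_\F\sum_{A\in\F}\pi(A)e_A(X)$ and
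$$
\lQ^\fsc(X|K)=
\begin{cases}
\widehat J_\Omega(X|K)&\text{if }\displaystyle\underline{\int}\sigma(K|H_i)\pi(\mathrm{d}H_i)>0,\\[2ex]
\displaystyle\sup_\F\,\min_{A\in\F}\widehat e_A(X|K)&\text{otherwise.}
\end{cases}
$$
\end{theorem}

Theorem~9 of \cite{pv} states that $\lQ^\fsc$ is the minimum of the fully disintegrable envelopes over the extensions of $\pi$ to all unions of cells. This can fail, because $e_A$ and $\sigma_A$ agree on events but not on random variables.

\begin{example}
Let $\Omega=\NN\times\{1,2,3\}$, with rows $H_i$ and columns $E_j$. Let $\AL$ consist of the finite and cofinite unions of cells, let $\A$ be generated by $\AL$ and the columns, and let $\pi$ vanish on every cell. Let the columns have law $\alpha=(\frac12,\frac12,0)$ given $H_i$ for even $i$, and law $\beta=(\frac14,\frac14,\frac12)$ for odd $i$. Put $K=E_1\cup E_2$.

Integrating $\sigma$ against any extension of $\pi$ gives $E_1$ and $E_2$ the same positive probability. So Theorem~9 of \cite{pv} returns $1/2$ for $E_1|K$.

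Now let $A$ be cofinite. Every $p\ge\nu_A$ has $p(E_1)\ge\frac14$ and $p(E_2)\le\frac12$. The vector $\gamma=(\frac14,\frac12,\frac14)$ satisfies $\gamma(G)\ge\min\{\alpha(G),\beta(G)\}$ for all $G\subseteq\{1,2,3\}$. Each event of $\A$ agrees with a union of columns outside finitely many cells. Hence the probability that vanishes on the cells and gives the columns the law $\gamma$ dominates $\nu_A$. It follows that $e_A(\one_K(\one_{E_1}-\frac13))=0$ for every cofinite $A$, and Theorem~\ref{th:fsc} gives $\lQ^\fsc(E_1|K)=1/3$.
\end{example}

\section{Extensions of a multistage strategy}
\label{sec:tree}

The envelope in Theorem~\ref{th:main} is a conditional lower prevision, so it can serve as one of the $\ls_i$ at an earlier stage. This handles finitely many stages by recursion. For unconditional local models we now give a direct formula, which also holds for infinitely many stages, as in the strategies of Dubins and Savage \cite{ds}.

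Let $\A$ be the power set of $\Omega$, and let $\cL_0=\{\Omega\},\cL_1,\cL_2,\dots$ be partitions, each refining the previous one. Their members, labelled by their stage, are the {\it nodes} of a tree with root $\Omega$. Write $C(v)$ for the set of children of $v$, and $[S]$ for the union of a set $S$ of nodes. Ancestors and descendants are always meant to be strict.

At each node $v$ we are given a lower prevision $\mu_v$ on the bounded functions on $C(v)$. An assessment on a subfield is included by taking its lower integral. We are also given an ideal $\I_v$ of subsets of $C(v)$, possibly the whole power set, that contains the singletons. It lists the sets on which conglomerability is required.

Let $U=\{U_v\}$ be a family of lower previsions with $U_v$ concentrated on $v$. For $S\in\I_v$, let $U^SX$ be the function on $C(v)$ equal to $U_w(X)$ at $w\in S$ and to $\inf_wX$ at $w\notin S$. Define
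$$
(TU)_v(X)=\sup_{S\in\I_v}\mu_v(U^SX).
$$
The supremum is directed, so $TU$ is a family of the same kind, and $T$ is monotone. Start from $U^0_v(X)=\inf_vX$ and iterate $T$, taking suprema at limit ordinals. The iterates increase to the least fixed point $V$ of $T$.

Let $\Q^\infty$ be the set of f.c.p.'s $Q$ such that, for every node $v$,
\begin{description}
\item[{\bf (M1)}] $Q(X|v)\ge\mu_v(X)$ for all bounded $X$ that are constant on each child of $v$;
\item[{\bf (M2)}] $Q(X|[S])\ge\inf_{w\in S}V_w(X)$ for all bounded $X$ and all non-empty $S\in\I_v$.
\end{description}
If every $\I_v$ is the power set, {\bf (M2)} is the multistage form of Definition~\ref{def:fd}.

For $K\ne\emptyset$, let $\M_K$ be the set of nodes $v$ such that $V_v(K)>0$ and $V_u(K)=0$ for every ancestor $u$ of $v$. These nodes are pairwise disjoint. Let $\mathfrak S$ consist of the set $\{\Omega\}$ containing only the root, together with the non-empty members of all the $\I_v$. Call $S\subseteq\M_K$ {\it admissible} if it is a finite, possibly empty, union of members of $\mathfrak S$ and $\inf_{v\in S}V_v(K)>0$.

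\begin{theorem}
\label{th:tree}
The set $\Q^\infty$ is non-empty and compact. Its lower envelope satisfies $\lQ^\infty(X|v)=V_v(X)$ for every node $v$. For every bounded $X$ and every $K\ne\emptyset$,
\begin{equation}
\lQ^\infty(X|K)=\min\Big\{\inf_{v\in\M_K}\widehat V_v(X|K),\ \sup_{S\text{ admissible}}\ \inf_{K\setminus[S]}X\Big\}.
\label{eq:tree}
\end{equation}
If every $\I_v$ consists of the finite sets, then $\Q^\infty$ is the class of all f.c.p.'s satisfying {\bf (M1)}. In that case $V=\sup_{n\in\NN}T^nU^0$, and the admissible sets are the finite subsets of $\M_K$.
\end{theorem}

To recover Theorem~3 of \cite{pv}, take $\cL_1=\cL$, let the later partitions consist of singletons, and use the ideals of finite sets. Then $\M_K=\{\Omega\}$ if $\lj(K)>0$, and $\M_K=\{H_i:\sigma(K|H_i)>0\}$ otherwise.

\begin{example}
Let $\Omega=\{0,1\}^\NN$ and let $\cL_n$ record the first $n$ digits. As long as only zeros have appeared, the next digit is $0$ with probability one. After the first $1$, the digits are fair coin tosses. Let $v_n$ be the node at which the first $1$ appears in position $n$, and let $K=\bigcup_nv_n$. Every iterate $T^mU^0$ gives $K$ the value $0$ at the all-zero nodes. Hence $\M_K=\{v_n:n\in\NN\}$ and
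$$
\lQ^\infty(X|K)=\min\Big\{\inf_nV_{v_n}(X),\ \liminf_n\,\inf_{v_n}X\Big\}.
$$
The event that the first $1$ is followed by another $1$ has probability $1/2$ given each $v_1\cup\dots\cup v_n$. Given $K$, its lower and upper probabilities are $0$ and $1$.
\end{example}

\appendix

\section{Proofs for Sections 2 and 3}
\label{app:A}

All the functionals in the statements are $1$-Lipschitz in $X$ for the uniform norm, wherever they are finite. In arguments involving cones we may therefore assume that $X$ is simple.

Call $\D\subseteq\Sm(\A)$ a {\it coherent cone} if it is closed under sums and positive multiples, contains every non-zero $f\ge0$, and does not contain $0$. Put $\D^\bullet=\D\cup\{0\}$ and
$$
\ell_\D(X|K)=\sup\{t:\one_K(X-t)\in\D\}.
$$
For a conditional lower prevision $\lP$, put
$$
\D(\lP)=\{\one_KX:X\in\Sm(\A),\ K\in\A^0,\ \lP(X|K)>0\}.
$$
The next lemma is Williams' duality \cite{williams}, proved here in the form we need.

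\begin{lemma}
\label{lem:cone}
\begin{itemize}
\item[\it (a)] The set $\D(\lP)$ is a coherent cone. A non-zero $f$ belongs to it if and only if $\lP(f|\{f\ne0\})>0$. If $\one_K(X-t)\in\D(\lP)^\bullet$, then $\lP(X|K)\ge t$. Hence $\ell_{\D(\lP)}=\lP$.
\item[\it (b)] If $\D$ is a coherent cone, then $\ell_\D(\cdot|K)$ is a lower prevision. Each $p$ in its core equals $Q(\cdot|K)$ for some f.c.p.\ $Q\ge\ell_\D$. Hence $\ell_\D$ is the minimum of the f.c.p.'s that dominate it.
\end{itemize}
\end{lemma}

\begin{proof}
{\it (a)} Let $P$ range over a set of f.c.p.'s with lower envelope $\lP$. If $f=\one_KX\ne0$ and $G=\{f\ne0\}$, then $P(X|K)=P(G|K)P(f|G)$. So $\lP(X|K)>0$ implies $\lP(f|G)>0$, which in turn implies $\lP(X|K)\ge0$. This proves the membership criterion and, with $X-t$ in place of $X$, the implication in {\it (a)}. The criterion shows that non-zero $f\ge0$ belong to $\D(\lP)$, and $0$ clearly does not. If $\lP(X|K)$ and $\lP(X'|K')$ are at least $\epsilon>0$, then
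$$
P(\one_KX+\one_{K'}X'|K\cup K')\ge\epsilon\,\big(P(K|K\cup K')+P(K'|K\cup K')\big)\ge\epsilon.
$$
So $\D(\lP)$ is closed under sums.

{\it (b)} The cone axioms show that $\ell_\D(\cdot|K)$ is superadditive, positively homogeneous, and lies between $\min_KX$ and $\max_KX$. Let $p$ be in its core; then $p(K)=1$. The cone generated by $\D$ and $\{\one_KX:p(X)>0\}$ does not contain $0$. Otherwise $-\one_KX\in\D^\bullet$ for some $X$ with $p(X)>0$, and then $p(-X)\ge\ell_\D(-X|K)\ge0$, a contradiction.

By Zorn's lemma this cone lies in a maximal coherent cone $\D'$. By maximality, $\D'$ contains $f$ or $-f$ for every $f\ne0$. Put $Q=\ell_{\D'}$. If $t>Q(X|H)$, then $\one_H(X-t)$ is non-zero and is not in $\D'$, so $Q(-X|H)\ge-t$. Together with superadditivity, this shows that $Q(\cdot|H)$ is linear. It is therefore a probability concentrated on $H$.

Let $\emptyset\ne G\subseteq H$ and $c=Q(X|G)$. For $\epsilon>0$, both functions $\one_G(\epsilon\pm(X-c))$ lie in $\D'$ and vanish off $H$. So they have non-negative value under $Q(\cdot|H)$. Letting $\epsilon\to0$ gives $Q(\one_G(X-c)|H)=0$, which is (\ref{eq:prod}). Finally, $Q\ge\ell_\D$ and $Q(\cdot|K)\ge p$ by construction, and linearity gives $Q(\cdot|K)=p$.
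\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hat}]
On the trace of $\A$ on $A$, the set
$$
\D=\{f:\mu(f)>0\}\cup\{f:f\ge0,\ f\ne0\}
$$
is a coherent cone. If $\mu(K)>0$, then $\mu(\one_K(X-t))>0$ exactly when $t<\widehat\mu(X|K)$. If $\mu(K)=0$, it is never positive. Hence $\ell_\D=\widehat\mu$, and Lemma~\ref{lem:cone}(b) gives the first claim. The second follows from $\widehat\mu(\cdot|A)=\mu$, (\ref{eq:prod}) and (\ref{eq:hat}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Compactness is clear, since $\Q$ is defined by closed conditions.

\smallskip\noindent{\it Step 1: the cone.}
Let $\D_0=\D(\lpi)\subseteq\Sm(\AL)$. Regard the members of $\D(\kappa_A)$ as functions on $\Omega$ that vanish off $A$. Say that $\F$ is a {\it witness} for $g\in\Sm(\A)$ if
$$
\one_Ag\in\D(\kappa_A)^\bullet\qquad\text{for all }A\in\F.
$$
By {\bf (H)}, every refinement of a witness is a witness. Let $\D_1$ be the set of non-zero $g$ that have a witness. Passing to common refinements shows that $\D_1$ is a coherent cone. It is the cone generated by the $\D(\kappa_A)$.

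Let $\D$ be the set of sums $Y=f+g$ with $f\in\D_0^\bullet$ and $g\in\D_1^\bullet$, not both zero. For such a sum, choose a witness $\F$ for $g$ on whose members $f$ is constant. Lemma~\ref{lem:cone}(a) gives $\kappa_A(g|A)\ge0$ for $A\in\F$, and so
\begin{equation}
\Phi_\F Y\ge f.
\label{eq:key}
\end{equation}
If $Y=0$, then $f\le0$ by (\ref{eq:key}), so $f=0$ and $g=0$, which is excluded. Hence $\D$ is a coherent cone.

An f.c.p.\ that dominates $\ell_\D$ belongs to $\Q$, because $\D$ contains $\D_0$ and every $\D(\kappa_A)$. Conversely, if $Q\in\Q$, the cone $\D(Q)$ contains $\D_0$ and every $\D(\kappa_A)$. It then contains $\D$, so $Q=\ell_{\D(Q)}\ge\ell_\D$. Lemma~\ref{lem:cone}(b) now shows that $\Q\ne\emptyset$, that $\lQ=\ell_\D$, and that {\it (iv)} holds.

\smallskip\noindent{\it Step 2: lower bounds.}
Let $Q\in\Q$. By (\ref{eq:prod}), $Q(X|K)$ is a convex combination of the numbers $Q(X|K\cap A)$, where $A\in\F$ meets $K$. Hence
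\begin{equation}
Q(X|K)\ge M(X|K)\qquad\text{for all }K\in\A^0.
\label{eq:lowM}
\end{equation}
Similarly, if $B$ is a union of members of $\F$, then
$$
Q(X|B)=\sum_{A\in\F}Q(A|B)Q(X|A)\ge Q(\Phi_\F X|B)\ge\lpi(\Phi_\F X|B).
$$
Thus $Q(\cdot|B)\ge J_B$. If $J_B(K)>0$, it follows that $Q(X|K\cap B)\ge\widehat J_B(X|K)$. Now $Q(X|K)$ is a convex combination of $Q(X|K\cap B)$ and $Q(X|K\setminus B)$, the second being omitted if $K\subseteq B$. Applying (\ref{eq:lowM}) to $K\setminus B$, we obtain the inequality $\ge$ in {\it (i)} and {\it (ii)}.

\smallskip\noindent{\it Step 3: upper bound in (i).}
Suppose $Y=\one_B(X-t)=f+g\in\D$. Choose $\F$ as in Step~1, with $B$ a union of its members. By (\ref{eq:key}), $\one_B(\Phi_\F X-t)=\Phi_\F Y\ge f$, so this function lies in $\D_0^\bullet$. Lemma~\ref{lem:cone}(a) gives $J_B(X)\ge\lpi(\Phi_\F X|B)\ge t$.

\smallskip\noindent{\it Step 4: upper bound in (ii).}
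Suppose $Y=\one_K(X-t)=f+g\in\D$, and choose $\F$ as in Step~1. Put $B=\{f\ne0\}$, which is a union of members of $\F$. If $A\in\F$ is disjoint from $B$, then $\one_AY=\one_Ag\in\D(\kappa_A)^\bullet$, so $\kappa_A(X|K\setminus B)=\kappa_A(X|K)\ge t$. If $A\subseteq B$, then $\kappa_A(X|K\setminus B)=+\infty$. Therefore
$$
M(X|K\setminus B)\ge t.
$$
If $f=0$, this says that $M(X|K)\ge t$. If $f\ne0$, then (\ref{eq:key}) and Lemma~\ref{lem:cone}(a) give
$$
J_B(Y)\ge\lpi(f|B)>0.
$$
Since $Y\le c\one_K$ for some $c>0$, we get $J_B(K)>0$, and then $\widehat J_B(X|K)>t$. In both cases the right side of (\ref{eq:main}) is at least $t$. As $\lQ=\ell_\D$, this proves {\it (ii)}.

\smallskip\noindent{\it Step 5: proof of (iii).}
By {\it (i)} and {\it (iv)}, the probabilities $Q(\cdot|\Omega)$, $Q\in\Q$, form the core of $J_\Omega$. This settles the case $J_\Omega(K)>0$.

Let $J_\Omega(K)=0$ and $Y=\one_K(X-t)=f+g\in\D$. By (\ref{eq:hat}), each $f\in\D(\widehat\mu)^\bullet$ satisfies $\mu(f)>0$ or $f\ge0$. The first alternative and (\ref{eq:key}) would give $J_\Omega(Y)>0$, hence $J_\Omega(K)>0$. So $f\ge0$ and $Y\in\D_1$. As in Step~4, $M(X|K)\ge t$. Together with (\ref{eq:lowM}), this proves {\it (iii)}.

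\smallskip\noindent{\it Step 6: proof of (v).}
The $Q\in\Q$ whose restriction lies in $\Pi$ form the compact set $\bigcup_{\pi\in\Pi}\Q(\pi,\kappa)$. It suffices to show that its lower envelope equals $\lQ$ for simple $X$. Put $c=\lQ(X|K)$, and suppose that the envelope of every $\Q(\pi,\kappa)$ exceeds $c$ at $X|K$.

By Step~1, for each $\pi\in\Pi$ there are $t_\pi>c$ and $f_\pi\in\D(\pi)^\bullet$ such that $\one_K(X-t_\pi)-f_\pi\in\D_1^\bullet$, the two terms not being both zero. Here $f_\pi\ne0$, since otherwise $\ell_\D(X|K)\ge t_\pi$. By Lemma~\ref{lem:cone}(a), the sets $\{\pi'\in\Pi:f_\pi\in\D(\pi')\}$ form an open cover of $\Pi$. Take a finite subcover, given by $(t_1,f_1),\dots,(t_n,f_n)$, and put
$$
t=\min_st_s>c,\qquad f=\max_sf_s.
$$
Then $f\in\D(\pi')$ for every $\pi'\in\Pi$. By compactness $\lpi(f|\{f\ne0\})>0$, so $f\in\D_0$.

Let $\F$ be a common witness for the functions $\one_K(X-t_s)-f_s$, on whose members all the $f_s$ are constant. On each $A\in\F$ we have $f=f_s$ for some $s$, and there $\one_K(X-t)-f\ge\one_K(X-t_s)-f_s$. So $\F$ is a witness for $\one_K(X-t)-f$. Hence $\one_K(X-t)\in\D$ and $c\ge t$, a contradiction.
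\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Put $\kappa_{H_i}=\ls_i$, and $\kappa_A(X|K)=\inf_{K\cap A}X$ when $A$ is not a cell. The latter is $\widehat\mu$ for $\mu(X)=\inf_AX$, and every f.c.p.\ dominates it. Condition {\bf (H)} holds and $\cP=\Q(\lpi,\kappa)$.

If the cells that belong to $\F$ are those indexed by the finite set $N$, then, since $b_i\le a_i$,
$$
\min_{A\in\F}\kappa_A(X|K)=\min\Big\{\min_{i\in N}a_i,\inf_{i\notin N}b_i\Big\}=\min\Big\{\inf_{i\in I}a_i,\inf_{i\notin N}b_i\Big\}.
$$
Every finite set of cells is contained in some $\F$, so (\ref{eq:Mall}) follows. Each $\Phi_\F X$ is one of the functions $f$ in the statement, and each such $f$ lies below some $\Phi_\F X$. This gives the formula for $J_B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pv}]
Since $\pi_c$ vanishes on the cells,
$$
\pi(\Phi_\F X)=\sum_i\pi(H_i)\,(\Phi_\F X)(H_i)+\sum_{A\in\F}\pi_c(A)\inf_AX.
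$$
Both sums increase with $\F$, and each cell eventually belongs to $\F$. Passing to the limit gives (\ref{eq:joint}). Statement {\it (ii)} and the first part of {\it (i)} follow from Theorem~\ref{th:main}(iii) and Corollary~\ref{cor:all}.

Put $G=F\cap K$ and $G'=K\setminus F$, and let $t\in[0,1]$. Each $\kappa_A(\cdot|A)$ is either linear or the infimum over $A$. In both cases its value at $\one_K(\one_F-t)=(1-t)\one_G-t\one_{G'}$ is
$$
(1-t)\,\kappa_A(\one_G|A)+t\,\kappa_A(-\one_{G'}|A).
$$
Integrating and passing to the limit, we get $\lj(\one_K(\one_F-t))=(1-t)\lj(G)-t\,\uj(G')$. Its zero is the ratio in {\it (i)}.

We turn to {\it (iii)}. Each set function $F\mapsto\pi(\Phi_\F\one_F)$ is a mixture of probabilities and of indicators of the conditions $A\subseteq F$. So it is totally monotone, and so is the limit $\lj$. Sundberg and Wagner \cite{sw} (see also \cite{fh,jaffray}) proved the following: if $\varphi$ is a totally monotone normalized capacity on a finite field and $\varphi(K)>0$, then
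$$
F\mapsto\frac{\varphi(F\cap K)}{\varphi(F\cap K)+1-\varphi(F\cup K^c)}
$$
is totally monotone. Applied to the finite subfields containing $K$, this settles the case $\lj(K)>0$.

Now let $\lj(K)=0$. Call $i$ {\it exceptional} if $F\mapsto\ls_i(F|K)$ takes a value in $(0,1)$; this set function is then a probability. Suppose that at most one index is exceptional. Let $p$ be the corresponding probability, or $p\equiv1$ if there is no such index. Let $\mathcal U$ be the family of events $F$ such that $\ls_i(F|K)\ge1$ for all non-exceptional $i$, and $K\cap H_i\subseteq F$ for all but finitely many $i$. It is closed under supersets and finite intersections. By {\it (ii)}, $\lP(F|K)$ equals $p(F)$ on $\mathcal U$ and $0$ elsewhere. In the inequality defining $n$-monotonicity, only the $F_s\in\mathcal U$ contribute to the right side. That side is therefore $0$ if there are none, and $p$ of their union otherwise. The inequality follows.

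Suppose finally that two indices, say $1$ and $2$, are exceptional. After taking complements and exchanging the indices if necessary, there are $G_i\subseteq K\cap H_i$ with
$$
0<\theta=\ls_2(G_2|K)\le\ls_1(G_1|K)\le\tfrac12.
$$
Put $R=G_2\cup(K\setminus(H_1\cup H_2))$, $F=R\cup G_1$ and $F'=R\cup((K\cap H_1)\setminus G_1)$. By {\it (ii)}, $\lP(\cdot|K)$ has the value $\theta$ at $F$, $F'$ and $F\cup F'$, and the value $0$ at $F\cap F'$. So it is not $2$-monotone.
\end{proof}

\section{Proofs for Sections 4 and 5}
\label{app:B}

\begin{proof}[Proof of Theorem~\ref{th:fd}]
Put $\kappa_{H_i}=\ls_i$, and $\kappa_A=\widehat\sigma_A$ when $A$ is not a cell. By Proposition~\ref{prop:hat}, $\ls_i\ge\widehat\sigma_{H_i}$. So {\bf (H)} follows from (\ref{eq:hatmon}), and Proposition~\ref{prop:hat} gives $\Q^\fd=\Q(\lpi,\kappa)$. Since $\kappa_A(\cdot|A)=\sigma_A$, formula (\ref{eq:J}) is the stated expression for $J_B$.

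If $k_i>0$, then (\ref{eq:prod}) shows that $\ls_i(\one_K(X-t)|H_i)\ge0$ exactly when $t\le a_i$. Call $A$ {\it good} if it is a cell or if $\sigma_A(K)=\inf_{H_i\subseteq A}k_i>0$. Then $\kappa_A(X|K)=\inf_{H_i\subseteq A}a_i$ for good $A$, and $\kappa_A(X|K)=\inf_{K\cap A}X$ for the others. If $G$ is the union of the good members of $\F$, then $b_i\le a_i$ gives
$$
\min_{A\in\F}\kappa_A(X|K)=\min\Big\{\inf_ia_i,\ \inf_{K\setminus G}X\Big\}.
$$
We have $G\in\I_K$. Conversely, every member of $\I_K$ is a finite disjoint union of good sets, so it is contained in $G$ for a suitable $\F$. The formula for $M$ follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fd}]
Here $J_\Omega=P^{\mathbf d}$, so by Theorem~\ref{th:main}(iii) only $M$ needs to be computed. Put $c_\epsilon=\inf\{b_i:k_i<\epsilon\}$.

By $\AL$-continuity, for each $\epsilon>0$ there is $A\in\AL$ that contains all the cells with $k_i\ge\epsilon$ and only cells with $k_i\ge\epsilon/2$. Then $A\in\I_K$ and $\inf_{K\setminus A}X\ge c_\epsilon$.

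Conversely, let $A\in\I_K$. For small $\epsilon$, each cell $H_i\subseteq A$ has $k_i\ge\epsilon$ or $k_i=0$, and in the second case $b_i=a_i$. Hence $c_\epsilon\ge\min\{\inf_ia_i,\inf_{K\setminus A}X\}$. The two inequalities give the formula for $X$.

For $X=\one_F$ we have $b_i=0$ on $I^*$ and $a_i\ge b_i\ge1$ off $I^*$, which gives the formula for events.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fsc}]
Every $\sigma(\cdot|H_i)$ with $H_i\subseteq A$ dominates $\nu_A$. So $e_A$ is a lower prevision concentrated on $A$, it agrees with $\nu_A$ on events, and $e_{H_i}=\sigma(\cdot|H_i)$. If $A'\subseteq A$, then $\nu_{A'}\ge\nu_A$ and hence $e_{A'}\ge e_A$. By (\ref{eq:hatmon}), the family $\kappa_A=\widehat e_A$ satisfies {\bf (H)}, and Proposition~\ref{prop:hat} gives $\Q^\fsc=\Q(\lpi,\kappa)$. For an ordinary prior,
$$
J_\Omega(K)=\sup_\F\sum_{A\in\F}\pi(A)\nu_A(K)=\underline{\int}\sigma(K|H_i)\pi(\mathrm{d}H_i),
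$$
and Theorem~\ref{th:main}(iii) applies.
\end{proof}

\section{Proofs for Section 6}
\label{app:C}

\begin{proof}[Proof of Theorem~\ref{th:tree}]
Compactness is again clear. For $S\in\mathfrak S$ put $V_S=\inf_{w\in S}V_w$.

\smallskip\noindent{\it Step 1: the constraints.}
Suppose that $Q$ satisfies {\bf (M1)}, and {\bf (M2)} with a family $U$ in place of $V$. We claim that $Q(\cdot|v)\ge(TU)_v$ for all $v$. Fix $S\in\I_v$ and $\epsilon>0$, and put $\phi=U^SX$. Split $C(v)$ into finitely many non-empty sets $R$, each contained in $S$ or disjoint from it, on which $\phi$ varies by at most $\epsilon$. In both cases $Q(X|[R])\ge\inf_R\phi$. By (\ref{eq:prod}) and {\bf (M1)},
$$
Q(X|v)\ge Q(\phi|v)-\epsilon\ge\mu_v(\phi)-\epsilon,
$$
which proves the claim.

Taking $U=V$ shows that $Q(\cdot|v)\ge V_v$ for $Q\in\Q^\infty$. Conversely, this inequality implies {\bf (M1)}, as is seen by taking $S=\emptyset$ in the definition of $T$. Therefore
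\begin{equation}
\Q^\infty=\{Q:\ Q(\cdot|[S])\ge V_S\text{ for all }S\in\mathfrak S\}.
\label{eq:class}
\end{equation}

Suppose that every $\I_v$ consists of the finite sets. For finite $S$, the functions $(T^nU^0)^SX$ converge uniformly, so $\sup_nT^nU^0$ is a fixed point and equals $V$. Moreover, the inequalities $Q(\cdot|w)\ge U_w$ for all $w$ imply {\bf (M2)} for $U$, by (\ref{eq:prod}). By the claim and induction on $n$, {\bf (M1)} alone gives $Q(\cdot|v)\ge(T^nU^0)_v$ for all $v$ and $n$, and hence {\bf (M2)}. The description of the admissible sets is immediate.

\smallskip\noindent{\it Step 2: the cone.}
Let $\D$ be the set of sums of simple functions
$$
Y=h+g_1+\dots+g_n,
$$
where $h\ge0$, each $g_j$ vanishes off $[S_j]$ for some $S_j\in\mathfrak S$ with $V_{S_j}(g_j)>0$, and either $n\ge1$ or $h\ne0$. Given such a sum, call a node {\it free} if none of its ancestors lies in $\bigcup_jS_j$. Let $S^*$ be the set of free nodes in $\bigcup_jS_j$. Let $\epsilon>0$ be a lower bound for the numbers $V_{S_j}(g_j)$. We claim that
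\begin{equation}
V_v(Y)\ge0\ \text{ for free }v,\qquad V_v(Y)\ge\epsilon\ \text{ for }v\in S^*,\qquad Y\ge0\ \text{ off }[S^*].
\label{eq:free}
\end{equation}

The last assertion holds because $[S^*]=\bigcup_j[S_j]$. For the first two, by superadditivity it suffices to show that $V_v(g_j)\ge0$ for every free $v$ and every $j$, since $V_v(g_j)\ge\epsilon$ when $v\in S_j$. If $v$ is disjoint from $[S_j]$, then $V_v(g_j)=0$. In the remaining case $v\notin S_j$ and $v$ meets a member of $S_j$. As $v$ is free, that member is a descendant of $v$. So the common parent $u$ of the nodes of $S_j$ is $v$ or a descendant of $v$. Since $V=TV$,
$$
V_u(g_j)\ge\mu_u(V^{S_j}g_j)\ge0.
$$
If $u\neq v$ and $u'$ is the parent of $u$, then $g_j$ vanishes on the other children of $u'$. So $V_{u'}(g_j)\ge\mu_{u'}(V^{\{u\}}g_j)\ge0$. Repeating this argument up to $v$ proves (\ref{eq:free}).

If $n\ge1$, then $S^*\ne\emptyset$ and so $Y\ne0$. Thus $\D$ is a coherent cone. By construction $\ell_\D(\cdot|[S])\ge V_S$ for $S\in\mathfrak S$. By (\ref{eq:class}), $\D\subseteq\D(Q)$ for every $Q\in\Q^\infty$. Hence $\Q^\infty$ is the set of f.c.p.'s dominating $\ell_\D$. By Lemma~\ref{lem:cone}, it is not empty and $\lQ^\infty=\ell_\D$.

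\smallskip\noindent{\it Step 3: conditioning on a node.}
We already know that $\lQ^\infty(\cdot|v)\ge V_v$. Suppose that $Y=\one_v(X-t)\in\D$ and $V_v(Y)<0$. As $Y$ vanishes off $v$, the equation $V=TV$ gives $V_u(Y)\le0$ successively for all ancestors $u$ of $v$. By (\ref{eq:free}), none of them lies in $S^*$. So $v$ is free and $V_v(Y)\ge0$, a contradiction. Hence $\one_v(X-t)\in\D$ implies $V_v(X)\ge t$, and $\lQ^\infty(X|v)=V_v(X)$.

\smallskip\noindent{\it Step 4: lower bound in (\ref{eq:tree}).}
Let $t$ be smaller than the right side, and let $Q\in\Q^\infty$. There is an admissible $S$ with $X\ge t$ on $K\setminus[S]$. Write $S$ as a finite disjoint union of sets $R\in\mathfrak S$. Each of them satisfies $V_R(K)>0$ and $V_R(\one_K(X-t))\ge0$. By (\ref{eq:class}) and (\ref{eq:prod}), $Q(X|K\cap[R])\ge t$. The sets $K\cap[R]$ and $K\setminus[S]$ partition $K$, so $Q(X|K)\ge t$.

\smallskip\noindent{\it Step 5: upper bound in (\ref{eq:tree}).}
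Suppose that $Y=\one_K(X-t)\in\D$, and choose $c>0$ with $Y\le c\one_K$. By (\ref{eq:free}),
$$
V_v(K)\ge\epsilon/c\qquad\text{for all }v\in S^*.
$$
So no node of $\M_K$ has an ancestor in $S^*$, and every node of $\M_K$ is free. Then (\ref{eq:free}) gives $V_v(Y)\ge0$, that is $\widehat V_v(X|K)\ge t$, for all $v\in\M_K$.

Each node of $S^*$ either lies in $\M_K$ or has exactly one ancestor in $\M_K$. Let $S$ be the set of nodes of $\M_K$ obtained in this way. Then $[S]\supseteq[S^*]$, so $X\ge t$ on $K\setminus[S]$.

It remains to check that $S$ is admissible. The nodes of a given $S_j$ all have the same ancestors. If one of these ancestors lies in $\M_K$, then $S_j\cap S^*$ contributes at most that single node to $S$. Otherwise it contributes $S_j\cap S^*$ itself. This set is empty or belongs to $\mathfrak S$, and $V_v(K)\ge\epsilon/c$ on it. Hence $S$ is admissible and the right side of (\ref{eq:tree}) is at least $t$. Since $\lQ^\infty=\ell_\D$, the proof is complete.
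\end{proof}

\begin{thebibliography}{99}

\bibitem{cpv} G.~Coletti, D.~Petturiti, B.~Vantaggi. Bayesian inference under ambiguity: conditional prior belief functions. {\it Proceedings of ISIPTA '17}, PMLR 62:73--84, 2017.

\bibitem{debock} J.~De Bock. Independent natural extension for infinite spaces. arXiv:1805.01139, 2018.

\bibitem{dch} G.~de Cooman, F.~Hermans. Imprecise probability trees: bridging two theories of imprecise probability. {\it Artificial Intelligence}, 172:1400--1427, 2008.

\bibitem{dubins} L.~E. Dubins. Finitely additive conditional probabilities, conglomerability and disintegrations. {\it Ann. Probab.}, 3:89--99, 1975.

\bibitem{ds} L.~E. Dubins, L.~J. Savage. {\it How to Gamble If You Must}. McGraw-Hill, 1965.

\bibitem{fh} R.~Fagin, J.~Y. Halpern. A new approach to updating beliefs. In {\it Uncertainty in Artificial Intelligence 6}, 347--374, 1991.

\bibitem{jaffray} J.-Y. Jaffray. Bayesian updating and belief functions. {\it IEEE Trans. Systems Man Cybernet.}, 22:1144--1152, 1992.

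\bibitem{mdc} E.~Miranda, G.~de Cooman. Marginal extension in the theory of coherent lower previsions. {\it Internat. J. Approx. Reason.}, 46:188--225, 2007.

\bibitem{mzdc} E.~Miranda, M.~Zaffalon, G.~de Cooman. Conglomerable natural extension. {\it Internat. J. Approx. Reason.}, 53:1200--1227, 2012.

\bibitem{pelessoni} R.~Pelessoni, P.~Vicig. Williams coherence and beyond. {\it Internat. J. Approx. Reason.}, 50:612--626, 2009.

\bibitem{pv} D.~Petturiti, B.~Vantaggi. Envelopes of conditional probabilities extending a strategy and a prior probability. arXiv:1602.07751, 2016.

\bibitem{pv-journal} D.~Petturiti, B.~Vantaggi. Envelopes of conditional probabilities extending a strategy and a prior probability. {\it Internat. J. Approx. Reason.}, 81:160--182, 2017.

\bibitem{pv-multi} D.~Petturiti, B.~Vantaggi. Upper and lower conditional probabilities induced by a multivalued mapping. {\it J. Math. Anal. Appl.}, 458:1214--1235, 2018.

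\bibitem{sw} C.~Sundberg, C.~Wagner. Generalized finite differences and Bayesian conditioning of Choquet capacities. {\it Adv. in Appl. Math.}, 13:262--272, 1992.

\bibitem{tjoens} N.~T'Joens, J.~De Bock. Global upper expectations for discrete-time stochastic processes: in practice, they are all the same! arXiv:2102.13075, 2021.

\bibitem{walley} P.~Walley. {\it Statistical Reasoning with Imprecise Probabilities}. Chapman and Hall, 1991.

\bibitem{williams} P.~M. Williams. Notes on conditional previsions. {\it Internat. J. Approx. Reason.}, 44:366--383, 2007. Revised version of a 1975 report.

\end{thebibliography}

\end{document}
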